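\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\TM}{\mathsf{M}}

\begin{document}

\title{Uncomputability of Source-Channel Capacity in Relay-Broadcast Networks Where Every Terminal Decodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless broadcasting of a single source over a memoryless network is studied, where every terminal has side information and every terminal must decode. When at most one destination can relay, decode-and-forward is known to be optimal and the source-channel capacity has a single-letter formula. It is shown that with two relaying destinations no algorithm can approximate the source-channel capacity to within any additive constant, or decide whether the cut-set bound is tight. This holds for nine destinations sharing a noiseless medium, with unlimited interaction. It follows that, in terms of the numbers of dedicated relays and relaying destinations, the known case is the only computable one. Uncomputability is also established for i) the common-message capacity of a nine-receiver broadcast channel in which two receivers confer and the others overhear; and ii) the broadcast of one source to all the nodes of a star of noiseless two-way links.
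\end{abstract}

\section{Introduction}\label{s:intro}

In a broadcast problem one terminal holds a message and all the others want it. Such problems have been among the most tractable in network information theory. There is no unwanted interference, and since each relay has to decode anyway, it seems natural that it should decode before it forwards. In a network of noiseless links, for instance, routing achieves the broadcast capacity \cite{Edmonds}.

Here we consider the broadcast of a discrete memoryless source to terminals that hold correlated side information. Tuncel \cite{Tuncel} found the largest number of source samples per channel use, the \emph{source-channel capacity}, when no destination transmits. G\"und\"uz, Erkip, Goldsmith and Poor \cite{GEGP} developed decode-and-forward (DF) schemes for general relay-broadcast networks. They proved that DF meets the cut-set bound when all terminals decode and at most one destination relays. Their result allows any channel, any side information and any number of silent destinations.

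With two relaying destinations a new possibility arises: the two can help each other before either has decoded. Interactive decoding of a common message was studied in \cite{Draper} and \cite{Dabora}, and with side information in \cite{Lai}. Further bounds and solved special cases appear in \cite{Yassaee} and \cite{Farsani}. The capacity has remained unknown.

We show that it cannot be computed. From any Turing machine we construct a network with nine destinations, two of which relay, whose source-channel capacity equals the cut-set bound if the machine halts and falls short by a prescribed amount otherwise. The channel is noiseless and all destinations observe the same output. Hence the capacity theorem of \cite{GEGP} has no computable extension to a second relaying destination. We obtain the same conclusion for a channel coding problem without side information, and for networks of point-to-point noiseless links.

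Several other communication problems are known to be undecidable. These include the solvability of network coding \cite{Li} and a threshold question for index coding \cite{Bag}. Closest to our work, Peng showed that the capacity of the relay channel cannot be approximated to within one bit (see the account in \cite[Sec.~1]{Wydaeghe}), and Wydaeghe \cite{Wydaeghe} used $\mathsf{MIP}^*=\mathsf{RE}$ \cite{MIP} to construct Gaussian relay networks with uncomputable capacity. These results concern receivers with different demands, or relays that need not decode. One can enable a relay to decode by adding a return link, but such a link can remove the difficulty altogether: with full feedback, the relay channel attains its cut-set bound \cite{CEG}.

Our construction overcomes this obstacle in two steps. First, we place in the source only a short hash of the data that is hard to convey. A weak return link then lets every terminal decode, and we prove that it cannot spare the relay from conveying the data. Second, we use seven silent destinations to constrain how the data is conveyed. Their demands force any nearly optimal code to describe permutations with prescribed local behavior.

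The existence of such permutations is undecidable by the work of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}, \cite{BCV}. To pass from arbitrary codes to linear ones we use the solution of Marton's conjecture \cite{GGMT}. The hashing step is in the spirit of the inner product bound of \cite{Chor}, and the encoding of equations by invariant subspaces is a standard device of representation theory (see, e.g., \cite{Reineke}). We should note that our alphabets grow with the Turing machine, and that we do not settle the case in which the two relaying destinations are the only destinations.

Section~\ref{s:setup} gives the model. Section~\ref{s:hash} treats the hashing step for two terminals. The main results are in Section~\ref{s:main}, and Section~\ref{s:ext} extends them to conferencing receivers and wireline networks. Section~\ref{s:conc} concludes. The Appendices construct and analyze the demands of the silent destinations.

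Logarithms are to base two, and $H_b$ is the binary entropy function. All vector spaces and ranks are over $\F$. A linear map on a space $G$ acts on $G^N$ letter by letter. The submatrix of $Q$ with rows $\mathcal R$ and columns $\mathcal C$ is $Q[\mathcal R,\mathcal C]$. A \emph{partial permutation matrix} has at most one nonzero entry in each row and each column.

\section{Problem Setup}\label{s:setup}

We use the model of \cite{GEGP}. A network has a source terminal $T_0$, $K$ dedicated relays and $L$ destinations. Terminal $T_i$ observes $S_i^m$, where the samples are i.i.d.\ according to $p(s_0,\ldots,s_{K+L})$. The channel $p(y_1,\ldots,y_{K+L}|x_0,\ldots,x_{K+L})$ is memoryless. All alphabets are finite and all probabilities are rational, so a network can be given as the input to an algorithm. A destination is \emph{relaying} if its input alphabet has more than one letter, and \emph{silent} otherwise.

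\begin{defn}
In an $(m,n)$ code, $X_0^n$ is a function of $S_0^m$. Each of the $n$ channel inputs of any other terminal $T_i$ is a function of $S_i^m$ and its past channel outputs. Each destination $T_j$ estimates $S_0^m$ from $(Y_j^n,S_j^m)$.
\end{defn}

\begin{defn}
A rate $r$ is \emph{achievable} if there are $(m,n)$ codes with $m/n\ge r$ and $m,n\to\infty$ for which the probability that some destination errs tends to zero. The \emph{source-channel capacity} $r^*$ is the supremum of the achievable rates.
\end{defn}

The cut-set bound is
\begin{equation}\label{e:cut}
r^*\le \max_{p(x_0,\ldots,x_{K+L})}\ \min_{\mathcal D}\ \frac{I(X_{\mathcal D^c};Y_{\mathcal D}|X_{\mathcal D})}{H(S_0|S_{\mathcal D})}.
\end{equation}
Here $\mathcal D$ ranges over the sets of terminals that contain a destination and exclude $T_0$, and terms with zero denominator are omitted. If $K=0$ and no destination other than $T_1$ relays, then \cite[Lemma~1]{GEGP} gives
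\begin{equation}\label{e:one}
r^*=\max_{p(x_0,x_1)}\min\left\{\frac{I(X_0;Y_1|X_1)}{H(S_0|S_1)},\ \min_{j\ge2}\frac{I(X_0,X_1;Y_j)}{H(S_0|S_j)}\right\}.
\end{equation}

\begin{defn}
The channel is a \emph{shared noiseless medium} if the output at every terminal other than $T_0$ is the tuple of all the channel inputs.
\end{defn}

\section{Two Terminals: A Hash Is as Hard as the Data}\label{s:hash}

In this section we show that a terminal which wants a short private hash of another terminal's data must learn nearly all of the data. This remains true when it can talk back at a rate sufficient to return the hash.

Alice holds a finite random variable $\Xi$. The data $D=(D_1,\ldots,D_m)$, with $D_i\in\F^\kappa$, and Bob's side information $O$ are functions of $\Xi$. Bob also holds matrices $J_i\in\F^{\ell\times\kappa}$ and masks $R_i\in\F^\ell$, which are uniform and independent of each other and of $\Xi$. He wants $Z_i=J_iD_i+R_i$ for $i=1,\ldots,m$.

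A helper who sees everything first announces a string $W$ of fixed length at most $2m$. Alice and Bob then speak according to a fixed schedule with any number of rounds. Each bit is a function of the speaker's variables and the earlier announcements. Bob says at most $2\ell m$ bits, while Alice is not restricted. Let $\Pi$ denote everything that is announced.

\begin{lem}\label{l:hash}
Fix $\ell\ge12$ and $\kappa\ge2\ell^2$. If Bob's probability of error tends to zero as $m\to\infty$, then
\[
H(D|\Pi,O)\le\left(12/\ell+o(1)\right)\kappa m .
\]
\end{lem}

\begin{proof}
Let $a_{w,f}(\Xi)$ be the string that Alice says when the helper's string is $w$ and Bob's string is $f$. For fixed $(w,f)$, consider the conditional law of $D$ given $(O,a_{w,f}(\Xi))$. Call a point \emph{light} if its conditional probability is at most $2^{-12\kappa m/\ell}$, and let $\mu$ be the restriction of this law to the light points, without renormalization. The remaining points form a list of size at most $2^{12\kappa m/\ell}$. For the strings $(w,f)$ that actually occur, this list is determined by $(\Pi,O)$. By Fano's inequality for lists, it suffices to show that the event ``$D$ is light and Bob is correct'' has vanishing probability.

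Write $Jx=(J_1x_1,\ldots,J_mx_m)$ and $\pi=\max_z\mu\{x:Jx=z\}$. For fixed $(w,f)$, the measure $\mu$ is independent of $J$. With $q=\ell+2$ we have
\[
\pi^q\le\mu^{\otimes q}\{Jx^1=\cdots=Jx^q\}.
\]
For $2\le u\le q$, call $x^u$ \emph{degenerate} if there are fewer than $6m/\ell$ indices $i$ at which $x^u_i$ lies outside the affine span of $x^1_i,\ldots,x^{u-1}_i$. Given the earlier points, at most $2^m2^{qm}2^{6\kappa m/\ell}$ points are degenerate. Their total mass is at most
\[
2^{(\ell+3-6\kappa/\ell)m}\le2^{-6(\ell+1)m}.
\]
If no point is degenerate, the spaces $\operatorname{span}\{x^u_i-x^1_i:u\le q\}$ have dimensions summing over $i$ to at least $6(q-1)m/\ell$. The probability over $J$ that all the hashes agree is then at most $2^{-6(\ell+1)m}$. Hence $\E\pi^q\le q2^{-6(\ell+1)m}$, and Markov's inequality gives
\[
\Pr\{\pi>2^{-3m}\}\le q2^{-3\ell m}.
\]
There are at most $2^{2(\ell+1)m}$ pairs $(w,f)$. Thus, with probability tending to one, $\pi\le2^{-3m}$ for all of them.

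Now fix $w$ and run the protocol with $w$ in place of $W$. The transcript is $(a,f)$ exactly when $a_{w,f}(\Xi)=a$ and Bob's responses to $(w,a)$ form $f$. The second condition involves only $(O,J,R)$. Therefore, given $(O,J,R)$ and the transcript, $D$ has the conditional law considered above, and Bob's estimate of $JD$ is fixed. The probability that $D$ is light, Bob is correct and $\pi\le2^{-3m}$ is consequently at most $2^{-3m}$. The actual run is one of at most $2^{2m}$ such runs, and a union bound completes the proof.
\end{proof}

\section{Main Results}\label{s:main}

We now state the result for two relaying destinations. Throughout, $\TM$ denotes a Turing machine run on the empty input.

\begin{thm}\label{t:main}
There is an algorithm that, given $\TM$ and a positive integer $h$, outputs an integer $\Lambda\ge h$ and a relay-broadcast network with the following properties.
\begin{enumerate}
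\item We have $K=0$ and $L=9$, only $T_1$ and $T_2$ relay, and the channel is a shared noiseless medium.
\item The cut-set bound (\ref{e:cut}) equals $\Lambda$.
\item If $\TM$ halts, then $r^*=\Lambda$. Otherwise $r^*\le\Lambda-h$.
\end{enumerate}
\end{thm}

Thus no algorithm approximates $r^*$ to within a fixed additive constant, or decides whether the cut-set bound is tight. In particular, $r^*$ is not given by a single-letter or finite-letter optimization of information quantities with computable cardinality bounds. Nor can an algorithm produce, for every network, a sequence of upper bounds converging to $r^*$, since it would recognize the machines that never halt. The proof also shows that the channel rates of $T_0$ and $T_2$ can be made arbitrarily small fractions of that of $T_1$.

The silent destinations enter through the following index coding problem, which has one sender and eight receivers numbered $2,\ldots,9$.

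\begin{defn}\label{d:inst}
An \emph{instance} consists of a space $G=\F^d$, the projection $V$ onto $b<d$ \emph{information coordinates}, three linear maps $g_1,g_2,g_3:G\to G$, a set of $2t\ge2$ \emph{marked coordinates}, and a number $c_9\in\frac14\mathbb Z$ with $0\le c_9\le d-b$. We put
\[
c=2(d-b),\qquad c_3=\cdots=c_8=d-b,\qquad \Gamma=\{0,I,g_1,g_2,g_3\}.
\]
For $N$ divisible by four, the \emph{$N$-letter problem} has three independent uniform variables: the data $A=(A',A'')\in G^N\times G^N$, the payload $B\in\F^{cN}$, and a subset $E$ of the $2tN$ marked coordinates of $G^N$. The sender holds $(A,B)$.

Receiver $2$ holds $O_2=(VA,B)$, where $VA=(VA',VA'')$, and wants $A$. Receiver $j\ge3$ wants $B$. Its side information $O_j$ consists of the bits of $B$ outside a fixed set of $c_jN$ positions, together with $\Phi_j$, where
\[
\Phi_3=A',\qquad(\Phi_4,\ldots,\Phi_8)=(A''+gA')_{g\in\Gamma},\qquad\Phi_9=(E,A'_E).
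\]
\end{defn}

Receiver $2$ alone needs $cN$ bits. The question is whether the same bits can also serve the other seven receivers.

\begin{lem}\label{l:core}
There is an algorithm that, given $\TM$, outputs an instance and a rational $\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\TM$ halts, there is an $N_0$ such that, for every $\epsilon>0$, a message of at most $(c+\epsilon)N$ bits from the sender serves all the receivers with vanishing error probability as $N\to\infty$ through multiples of $N_0$.
\item[(b)] If $\TM$ does not halt, then for no $N$ is there a finite random variable $\Pi$, jointly distributed with $(A,B,E)$, such that
\begin{equation}\label{e:core}
\begin{gathered}
H(\Pi)\le(c+\delta)N,\qquad I(E;A,B,\Pi)\le\delta N,\\
H(A|\Pi,O_2)\le\delta N,\qquad H(B|\Pi,O_j)\le\delta N\quad(3\le j\le9).
\end{gathered}
\end{equation}
\end{enumerate}
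\end{lem}

Part (a) is proved in Appendix~\ref{a:ach} and part (b) in Appendix~\ref{a:conv}. Note that (b) does not require $\Pi$ to be a function of the sender's variables. This lets us apply it to the transcript of an interactive code.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Network construction:} Take the instance and $\delta$ from Lemma~\ref{l:core}. Let $\ell=\lceil48d/\delta\rceil$ and $\gamma=\delta/(4c)$, and let $k\ge2\ell^2$ be a multiple of four. Then
\begin{equation}\label{e:par}
\frac{24d}{\ell}\le\frac\delta2,\qquad \frac{2(8\ell+1)}{k}\le\frac\delta2,\qquad 2\gamma c=\frac\delta2 .
\end{equation}
One source sample is built from a copy of the $k$-letter problem, an independent uniform matrix $J\in\F^{\ell\times2dk}$, and an independent uniform mask $R\in\F^\ell$. With $Z=JA+R$, set
\begin{equation}\label{e:src}
S_0=(B,Z),\quad S_1=(A,B),\quad S_2=(O_2,J,R),\quad S_j=O_j\quad(3\le j\le9).
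\end{equation}
A block of $m$ samples contains an $N$-letter problem with $N=km$, and we use the same symbols for blocks. In each use of the shared medium, $T_0$, $T_1$ and $T_2$ send $1$, $ck$ and $\ell-1$ bits, respectively. We first analyze this network and then scale it.

\emph{Cut-set bound:} Independent uniform inputs maximize all the numerators in (\ref{e:cut}). If $\mathcal D$ contains both $T_1$ and $T_2$, the denominator is zero. If it contains $T_1$ but not $T_2$, the mask makes the denominator $\ell$, and the numerator is also $\ell$. If it contains $T_2$ but not $T_1$, the denominator is at most $\ell$ and the numerator is $ck+1\ge\ell$. If it contains neither, the denominator is at most $ck+\ell$, which is the numerator. The cut-set bound is therefore $1$.

\emph{Achievability:} Suppose that $\TM$ halts. Divide time into slots of $\lceil(1+\epsilon)m\rceil$ channel uses. In slot $i$, terminal $T_1$ sends the message of Lemma~\ref{l:core}(a) for source block $i$, and $T_0$ sends the first bit of each $Z$ in that block. All destinations now know $B$, and $T_2$ knows $A$ and hence $Z$. In slot $i+1$, terminal $T_2$ sends the other $\ell-1$ bits of each $Z$. For a fixed number of blocks the error probability vanishes as $m\to\infty$ through multiples of $N_0$. Taking many blocks and a small $\epsilon$ gives $r^*=1$.

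\emph{Converse:} Suppose that $\TM$ does not halt. We prove the following statement.

\smallskip
\noindent$(\star)$ \emph{Let $T_0$ first announce at most $2m$ bits, and let $T_1$ and $T_2$ then interact publicly, saying at most $(1+2\gamma)ckm$ and $2\ell m$ bits, respectively. The destinations cannot all recover $S_0^m$ with vanishing error probability.}
\smallskip

Assume that they can, and let $\Pi$ be the transcript. By (\ref{e:par}), $H(\Pi)\le(c+\delta)N$. Since $T_9$ is silent, $E$ is independent of $(A,B,\Pi)$. Fano's inequality gives $H(B|\Pi,O_j)=o(N)$ for $j\ge3$. Finally, apply Lemma~\ref{l:hash} with $T_1$ as Alice, $T_2$ as Bob, $D=A$ and $\kappa=2dk$. It gives $H(A|\Pi,O_2)\le(\delta/2+o(1))N$. Thus (\ref{e:core}) holds for large $m$, contradicting Lemma~\ref{l:core}(b).

A code with $m/n>1-\gamma$ has $n\le(1+2\gamma)m\le2m$. Revealing $X_0^n$ in advance turns it into a protocol covered by $(\star)$. Hence $r^*\le1-\gamma$.

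\emph{Scaling:} Multiply the three channel rates by $\Lambda=\lceil h/\gamma\rceil$. The cut-set bound and the rate of the above scheme are multiplied by $\Lambda$. One use of the new channel can be simulated by $\Lambda$ uses of the old one, so the converse becomes $r^*\le\Lambda(1-\gamma)\le\Lambda-h$.
\end{proof}

Together with (\ref{e:one}), the theorem classifies relay-broadcast networks by the terminals that can transmit.

\begin{cor}\label{c:class}
Consider the networks of finite source-channel capacity with at most $K$ dedicated relays, at most $L_r$ relaying destinations and any number of silent destinations. If $K=0$ and $L_r\le1$, then $r^*$ can be computed to any accuracy. In every other case it cannot be approximated to within any additive constant.
\end{cor}

\begin{proof}
The first case follows from (\ref{e:one}), and the case $L_r\ge2$ from Theorem~\ref{t:main}. For $K\ge1$, where uncomputability is already known from Peng's result, we can also argue directly. In the construction above make $T_1$ a dedicated relay, silence $T_0$ and $T_2$, and append $Z$ to $S_3,\ldots,S_9$. If $\TM$ halts, the message of $T_1$ serves all the destinations. The converse is unchanged, because $Z$ is now independent of $(A,B,E,\Pi)$.
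\end{proof}

\section{Extension to Conferencing Receivers and Wireline Networks}\label{s:ext}

The result is not peculiar to source-channel coding. Consider a discrete memoryless broadcast channel $p(y_1,\ldots,y_9|x)$ that carries one uniform message to all nine receivers, with no side information. After $m$ channel uses, receivers $1$ and $2$ confer for any number of rounds, sending at most $C_1m$ and $C_2m$ bits. All the receivers hear the conference. This is the model of \cite{Draper} and \cite{Dabora} with seven additional listeners. Without the conference its capacity would be $\max_{p(x)}\min_jI(X;Y_j)$.

\begin{thm}\label{t:chan}
Given $\TM$ and a positive integer $h$, one can compute such a channel and integers $C_1,C_2$ for which the capacity is $\log|\mathcal X|$ if $\TM$ halts, and at most $\log|\mathcal X|-h$ otherwise.
\end{thm}

\begin{proof}
It suffices to treat $h=1$, since taking $h$ parallel copies of the channel and the links multiplies the capacity by $h$. Take the channel $p(s_1,\ldots,s_9|s_0)$ defined by (\ref{e:src}), with $C_1=ck$ and $C_2=\ell$. Note that $S_0$ is uniform on $\mathcal X=\F^{ck+\ell}$.

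If $\TM$ halts, send uncoded symbols in a fraction $1/(1+\epsilon)$ of the channel uses. Receiver $1$ announces the message of Lemma~\ref{l:core}(a), and receiver $2$ announces $Z$. The rate approaches $\log|\mathcal X|$ as $\epsilon\to0$.

Suppose that $\TM$ does not halt and that a rate above $\log|\mathcal X|-1$ is achievable. Expurgation gives codebooks of distinct words, of density at least $2^{-m}$ in $\mathcal X^m$, with vanishing maximal error probability. We use a standard covering argument. A given word is missed by $2^{2m}$ independent uniform translates of the codebook with probability at most $\exp(-2^m)$. Hence, for large $m$, some $2^{2m}$ translates cover $\mathcal X^m$.

In the source problem, $T_0$ can therefore use $2m$ bits to announce a shift $(\beta,\zeta)$ such that $(B+\beta,Z+\zeta)$ is a codeword. Each terminal adds $\beta$ to the bits of $B$ that it knows, and $T_2$ adds $\zeta$ to $R$. Since $(A,E,J)$ is independent of $(B,Z)$, the modified side information, given $S_0^m$, is distributed as the channel output for that codeword. The terminals run the conference, decode, and remove the shift. This contradicts $(\star)$.
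\end{proof}

We next remove the shared medium. In an acyclic network of noiseless point-to-point links, the nodes can decode in topological order from random bin indices. The source-channel capacity is then the minimum, over the destinations $T_j$, of the total rate into $T_j$ divided by $H(S_0|S_j)$. The cut-set bound is also tight for multicast when only the sinks have side information \cite{Bakshi}. Two-way links change the picture, even on a tree.

\begin{thm}\label{t:star}
Consider a star of noiseless links in which a hub $T_{10}$ has a link from $T_0$ and two-way links with $T_1,\ldots,T_9$, and all of $T_1,\ldots,T_{10}$ decode. Given $\TM$ and a positive integer $h$, one can compute a source distribution, integer link rates and an integer $\Lambda$ such that $r^*\ge\Lambda$ if $\TM$ halts, and $r^*\le\Lambda-h$ otherwise.
\end{thm}

\begin{proof}
Keep the parameters in (\ref{e:par}). Give each $T_j$, $2\le j\le9$, its own independent $\ell$-row hash matrix $J_j$ and mask $R_j$ in each sample. Put $Z_2=J_2A+R_2$ and $Z_j=J_jB+R_j$ for $j\ge3$, and let
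\[
S_0=(Z_2,\ldots,Z_9),\qquad S_1=(A,B),\qquad S_j=(O_j,J_j,R_j).
\]
The hub has no side information. Its incoming links have rate $1$ from $T_0$, rate $ck$ from $T_1$, and rate $\ell$ from each other leaf. Its outgoing links have rate $ck+8\ell$.

If $\TM$ halts, the hub forwards the message of Lemma~\ref{l:core}(a), each $T_j$ returns $Z_j$, and the hub forwards all the hashes. Pipelining gives $r^*\ge1$.

Suppose that $\TM$ does not halt and that a rate above $1-\gamma$ is achievable. Let $\Pi$ be everything that the hub receives. All its transmissions are causal functions of $\Pi$, so we may regard $\Pi$ as public. By (\ref{e:par}), $H(\Pi)\le(c+\delta)N$. For each $j\in\{2,\ldots,9\}$, apply Lemma~\ref{l:hash} with $T_j$ as Bob and all the other destinations merged into Alice. This gives the conditional entropy bounds in (\ref{e:core}) for large $m$.

Let $\Pi_0$ be the part of $\Pi$ not sent by $T_1$. Then $\Pi$ is a function of $(A,B,\Pi_0)$, and so
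\[
I(E;A,B,\Pi)\le H(\Pi_0)\le2(8\ell+1)m\le\delta N .
\]
This contradicts Lemma~\ref{l:core}(b). Scaling the links by $\Lambda=\lceil h/\gamma\rceil$ completes the proof.
\end{proof}

\section{Conclusion}\label{s:conc}

We have studied networks in which one source must be delivered to every terminal. We have shown that the single-letter solution for one relaying destination is as far as a general computable theory can go. With two relaying destinations the source-channel capacity cannot be approximated and the tightness of the cut-set bound cannot be decided, even over a noiseless medium. Uncomputability carries over to a common message with conferencing receivers, and to a star of noiseless links.

Our proof depends on the additional destinations, and we have not tried to minimize their number. Whether the capacity is computable with exactly two destinations remains open. So does the case of a noiseless medium with side information that is conditionally independent given the source.

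\appendices

\section{Proof of Lemma~\ref{l:core}: Construction and achievability}\label{a:ach}

We use the following form of the undecidability of subgroup tests.

\begin{fact}[\cite{BCLV}, \cite{BCV}]\label{f:al}
Given $\TM$, one can compute a finite nonempty set $\Sigma$, a finite subset $\mathcal W$ of the free group on $\Sigma$, a family $\mathcal P$ of subsets of $\mathcal W$, and a rational $\lambda>0$ with the following property. For an action of the free group on a finite nonempty set, call $\{w\in\mathcal W:wx=x\}$ the type of the point $x$, and call $x$ good if its type lies in $\mathcal P$. If $\TM$ halts, some action has only good points. Otherwise, in every action at least a fraction $\lambda$ of the points are not good.
\end{fact}

This combines the main theorem of \cite{BCV} with the translation of tailored games into subgroup tests in \cite{BCLV}. They give a test that has a perfect finite action if $\TM$ halts, and value at most $1-\lambda$ on every finite action otherwise. We take $\mathcal W$ to be the set of all the words in the test, and $\mathcal P$ the types that pass all the challenges of positive probability. The value of an action is at least its fraction of good points, which gives the form above.

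\emph{Matrix identities:} A \emph{color} is a pair $a=(i,\mathcal T)$ with $0\le i\le2|\mathcal W|$ and $\mathcal T\in\mathcal P$. Introduce matrix variables $P_\sigma$ and $P_{\sigma^{-1}}$ for $\sigma\in\Sigma$, and $C_a$ for each color. Write $P_w$ for the product along a word $w$. For all $\sigma$ and all $a=(i,\mathcal T)$, impose
\begin{equation}\label{e:id}
\begin{gathered}
P_\sigma P_{\sigma^{-1}}=I,\qquad \sum_aC_a=I,\\
P_wC_a=C_a\quad(w\in\mathcal T),\qquad C_aP_wC_a=0\quad(w\in\mathcal W\setminus\mathcal T).
\end{gathered}
\end{equation}
Call the variables $P_\sigma$, $\sigma\in\Sigma$, and $C_a$ \emph{marked}. Let $t$ be their number, and put $\rho=|\Sigma|+1$.

\emph{Construction of the instance:} Rename all the variables $Q_1,\ldots,Q_p$. For a string $v$ over $\{1,\ldots,p\}$, let $Q_v$ be the corresponding product, with $Q_\emptyset=I$. Each identity in (\ref{e:id}) has the form $\sum_{v\in\mathcal I}Q_v=0$ for a set $\mathcal I$ of strings. Let $\nu$ bound the lengths of these strings.

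Let $G_0$ have coordinates $x_i,y_i$ for $1\le i\le p$, and $z_v$ for $|v|\le\nu$. Its information coordinates are $x_1,\ldots,x_p$ and $z_\emptyset$. For linear functionals $\xi,\eta$ on $G_0$, let $[\xi,\eta;i]$ be the map $G_0\to G_0$ that writes $\xi$ in coordinate $x_i$, writes $\eta$ in coordinate $y_i$, and writes zero elsewhere. Let $\omega_1,\ldots,\omega_s$ list the maps
\begin{equation}\label{e:maps}
[x_i,y_i;i],\qquad[z_v,z_{iv};i]\quad(|v|<\nu),\qquad\Big[0,\sum_{v\in\mathcal I}z_v;1\Big],
\end{equation}
for all $i$ and all identities $\mathcal I$.

Set $G=G_0^s$, with the information coordinates of all $s$ copies. Let $g_1$ shift the copies forward cyclically, let $g_2$ keep the first copy and set the others to zero, and let $g_3=\operatorname{diag}(\omega_1,\ldots,\omega_s)$. The marked coordinates are the $x_i$ and $y_i$ of the first copy for which $Q_i$ is marked. Finally, let
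\[
c_9=t/2-\rho/4 .
\]
Since $1\le|\Sigma|\le t\le p\le d-b$, we have $0\le c_9\le d-b$.

\emph{Code generation:} Suppose that $\TM$ halts, and take an action on $N_0$ points, all of them good. By taking disjoint copies we may assume that $4$ divides $N_0$. Join $x$ to $wx$ whenever $w\in\mathcal W$ and $wx\ne x$. This graph has degree at most $2|\mathcal W|$, so it has a proper labeling by $\{0,\ldots,2|\mathcal W|\}$. Color each point by its label and its type.

Let the $P$ variables be the permutation matrices of the action, and let $C_a$ be the diagonal projection onto the points of color $a$. Then (\ref{e:id}) holds. Taking $N/N_0$ block-diagonal copies gives an $N\times N$ solution whose marked matrices are partial permutation matrices of total rank $\rho N$.

Define $\mathcal L_0\subseteq G_0^N$ by the equations $y_i=Q_ix_i$ and $z_v=Q_vz_\emptyset$. Each map in (\ref{e:maps}) sends $\mathcal L_0$ into itself. Hence $\mathcal L=\mathcal L_0^s$ is invariant under every $g\in\Gamma$. Moreover, $V$ maps $\mathcal L$ bijectively onto $\F^{bN}$. Put $\mathcal H=\mathcal L\times\mathcal L$.

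\emph{Encoding:} The sender forms the $cN$-bit syndrome $M=A\bmod\mathcal H$, pads it with zeros to $\lfloor(c+\epsilon)N\rfloor$ bits, and adds $FB$, where $F$ is a uniformly random matrix known to all.

\emph{Decoding and error probability analysis:} Receiver $2$ removes $FB$ and recovers $A$ from $(M,VA)$. Any other receiver sees a linear image $\varphi A$, with $\varphi$ known to it. It therefore knows $M$ up to the subspace $(\ker\varphi+\mathcal H)/\mathcal H$, whose dimension is
\[
cN-(\rk\varphi-\dim\varphi\mathcal H).
\]
For $3\le j\le8$, invariance gives $\varphi\mathcal H=\mathcal L$, so the expression in parentheses is $(d-b)N=c_jN$. For $j=9$, let $\mathcal R_i$ be the positions where $y_i$ is observed and $\mathcal C_i$ the positions where $x_i$ is not. The expression in parentheses is then
\[
\sum_{i\text{ marked}}\big(|\mathcal R_i|-\rk Q_i[\mathcal R_i,\mathcal C_i]\big).
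\]
This is a sum of $N/N_0$ i.i.d.\ terms with total mean $tN/2-\rho N/4=c_9N$.

With probability tending to one, receiver $j$ thus knows $M$ up to a subspace of dimension at most $(c-c_j+\epsilon/2)N$. It fails only if $F$ maps into this subspace some nonzero vector supported on its $c_jN$ unknown positions of $B$. By a union bound this has probability at most $2^{1-\epsilon N/2}$. Fixing a good $F$ proves Lemma~\ref{l:core}(a).

\section{Proof of Lemma~\ref{l:core}: Converse}\label{a:conv}

We first show that random erasures recognize permutations. We then rule out linear codes, reduce general distributions to subspaces, and apply the resulting entropy inequality to $\Pi$.

\begin{lem}\label{l:perm}
Let $Q$ be an $N\times N$ matrix, and let $\mathcal R,\mathcal C$ be independent uniformly random sets of rows and columns. Then $\E\rk Q[\mathcal R,\mathcal C]\ge\frac14\rk Q$. If
\[
\E\rk Q[\mathcal R,\mathcal C]\le\tfrac14\rk Q+\epsilon N,\qquad0<\epsilon<1,
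\]
then $\rk(Q+P)\le38\sqrt\epsilon\,N$ for some partial permutation matrix $P$.
\end{lem}

\begin{proof}
Let $f(x,y)$ be the expected rank when rows and columns are kept independently with probabilities $x$ and $y$. By submodularity of rank, $f$ is concave in each variable. Hence $f(x,y)\ge xy\rk Q$, which gives the first claim. A nonnegative concave function on $[0,1]$ is at most twice its value at $1/2$. Applying this to $f(x,y)-xy\rk Q$ in each variable gives
\[
f(x,y)\le xy\rk Q+4\epsilon N .
\]

Put $\eta=\sqrt\epsilon$, and let $\mathcal R_0$ be a random set of rows of density $\eta$. For an independent random set $\mathcal C'$ of columns of density $y$, the expected number of rows of $Q[\cdot,\mathcal C']$ outside the row space of $Q[\mathcal R_0,\mathcal C']$ is
\begin{equation}\label{e:span}
(1-\eta)\,\partial_xf(\eta,y)\le f(\eta,y)/\eta\le y\rk Q+4\eta N .
\end{equation}
The same bound holds with rows and columns exchanged.

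Draw independent column sets $\mathcal C_0$ and $\mathcal C_1$ of densities $\eta$ and $1/2$. Let $M=Q[\mathcal R_0,\mathcal C_0]$, and choose $M^+$ with $MM^+M=M$. Call column $j$ \emph{bad} if $Q[\mathcal R_0,j]$ lies outside the column space of $M$. On average at most $5\eta N$ columns are bad. Obtain $Q'$ from
\[
Q+Q[\cdot,\mathcal C_0]\,M^+\,Q[\mathcal R_0,\cdot]
\]
by setting the bad columns to zero. Then $u=\rk(Q+Q')$ satisfies $\E u\le6\eta N$.

Suppose that row $i$ of $Q$ agrees on $\mathcal C_0\cup\mathcal C_1$ with a combination $\alpha Q[\mathcal R_0,\cdot]$. If $j\in\mathcal C_1$ is not bad, write $Q[\mathcal R_0,j]=M\beta$. Then $Q'_{ij}=\alpha M\beta+\alpha MM^+M\beta=0$. Thus every row of $Q'$ that has a nonzero entry in $\mathcal C_1$ is counted in (\ref{e:span}) with $\mathcal C'=\mathcal C_0\cup\mathcal C_1$.

Let $Q'$ have $n_1$ rows of weight one and $n_2$ rows of larger weight. Since $Q'$ is independent of $\mathcal C_1$, we obtain
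\[
\E\big[\tfrac12n_1+\tfrac34n_2\big]\le\tfrac12\rk Q+5\eta N .
\]
As $n_1+n_2\ge\rk Q-u$, it follows that $\E[n_2/2]\le16\eta N$.

Form $P$ by keeping one copy of each distinct weight-one row of $Q'$ and setting the other rows to zero. Then $\rk P\ge\rk Q-u-n_2$, and $n_1+n_2-\rk P$ rows have been changed. Consequently,
\[
\rk(Q+P)\le2u+\big(n_1+\tfrac32n_2-\rk Q\big)+\tfrac12n_2 .
\]
The mean of the right side is at most $(12+10+16)\eta N$, so some realization proves the lemma.
\end{proof}

For a random variable $X=(X',X'')$ on $G^N\times G^N$, define
\begin{align*}
\Delta(X)&=H(X|VX)+\big(2bN-H(VX)\big)+\sum_{g\in\Gamma}I(X';X''+gX')+I(X'';X'+X''),\\
\Theta(X)&=2^{-2tN}\sum_eH(X'_e)-(t/2+\rho/4)N,
\end{align*}
where $e$ ranges over the subsets of the marked coordinates. All eight terms of $\Delta$ are nonnegative, and $\Theta\ge-tN$. For a subspace, $\Delta$ and $\Theta$ refer to its uniform distribution.

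\begin{lem}\label{l:lin}
One can compute a rational $\epsilon>0$ such that, if $\TM$ does not halt, then for no $N$ does a product subspace $\mathcal H=\mathcal H'\times\mathcal H''$ satisfy both $\Delta(\mathcal H)\le\epsilon N$ and $\Theta(\mathcal H)\le\epsilon N$.
\end{lem}

\begin{proof}
Suppose that both bounds hold. All the constants in $O(\cdot)$ below are computable from the instance and independent of $N$ and $\epsilon$. For matrices, $\approx$ means that their difference has rank $O(\epsilon N)$. For subspaces, it means that their sum and their intersection differ in dimension by $O(\epsilon N)$.

\emph{An almost invariant subspace:} By the first two terms of $\Delta$, the restriction of $V$ to either $\mathcal H'$ or $\mathcal H''$ has kernel and cokernel of dimension at most $\epsilon N$. Hence $V$ has a linear right inverse $\Psi:\F^{bN}\to G^N$ whose image $\mathcal L$ satisfies $\mathcal L\approx\mathcal H'$. The term for $g\in\Gamma$ gives
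\[
\dim(\mathcal H''+g\mathcal H')-\dim\mathcal H''\le\epsilon N .
\]
Taking $g=I$ shows that $\mathcal H''\approx\mathcal H'$. Therefore the \emph{defect}
\[
\dim(\mathcal L+g\mathcal L)-\dim\mathcal L=\rk\big((I+\Psi V)g\Psi\big)
\]
is $O(\epsilon N)$ for every $g\in\Gamma$. The defect of a product is at most the sum of the defects of its factors. So the bound also holds for $g_2g_1^{s-j+1}g_3g_1^{j-1}g_2$, which applies $\omega_j$ to the first copy and sets the other copies to zero.

\emph{Matrices:} For a functional $\xi$ on the first copy of $G_0$, the composition $\xi\Psi$ is an $N\times bN$ matrix. Define $Q_i$ as the $N\times N$ block of $y_i\Psi$ that multiplies the information coordinate $x_i$ of the first copy. If $g$ applies $[\xi,\eta;i]$ to the first copy and sets the others to zero, then the $y_i$ component of $(I+\Psi V)g\Psi$ is $\eta\Psi+Q_i\xi\Psi$. The maps (\ref{e:maps}) thus give
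\[
y_i\Psi\approx Q_ix_i\Psi,\qquad z_{iv}\Psi\approx Q_iz_v\Psi,\qquad\sum_{v\in\mathcal I}z_v\Psi\approx0 .
\]
By induction, $z_v\Psi\approx Q_vz_\emptyset\Psi$. Since $z_\emptyset\Psi$ is surjective, every identity in (\ref{e:id}) holds up to rank $O(\epsilon N)$. In particular, the marked matrices have total rank at least $\rho N-O(\epsilon N)$.

\emph{Permutations:} Fix a pattern $e$, and define $\mathcal R_i,\mathcal C_i$ as in Appendix~\ref{a:ach}. Since $\mathcal H'\approx\mathcal L$ and $y_i\Psi\approx Q_ix_i\Psi$, the projection of $\mathcal H'$ onto $e$ has dimension within $O(\epsilon N)$ of
\[
\sum_{i\text{ marked}}\big(N-|\mathcal C_i|+\rk Q_i[\mathcal R_i,\mathcal C_i]\big).
\]
The bound on $\Theta$ now gives
\[
\sum_{i\text{ marked}}\E\rk Q_i[\mathcal R_i,\mathcal C_i]\le\rho N/4+O(\epsilon N).
\]
By the first claim of Lemma~\ref{l:perm}, each summand is at least $\frac14\rk Q_i$, and so it exceeds this value by only $O(\epsilon N)$. By the second claim, each marked matrix is within rank $O(\sqrt\epsilon N)$ of a partial permutation matrix.

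Replace the marked matrices by these partial permutation matrices. Complete each $P_\sigma$, which has nearly full rank, to a permutation matrix, and replace $P_{\sigma^{-1}}$ by its inverse. All the changes have rank $O(\sqrt\epsilon N)$. We now have an action on $\{1,\ldots,N\}$, and (\ref{e:id}) holds up to rank $O(\sqrt\epsilon N)$.

\emph{Good points:} The error in each identity is a sum of $O(1)$ partial permutation matrices, so its rows have weight $O(1)$. The supports of a basis chosen from its rows cover all its nonzero columns. It therefore has only $O(\sqrt\epsilon N)$ nonzero columns. Hence, for all but $O(\sqrt\epsilon N)$ points $x$, every identity holds exactly on the unit vector $\mathbf e_x$.

Take such an $x$. Each $C_a\mathbf e_x$ is zero or a unit vector, and their sum is $\mathbf e_x$. So $C_a\mathbf e_x=\mathbf e_x$ for some $a=(i,\mathcal T)$. The last two identities in (\ref{e:id}) then give $wx=x$ for $w\in\mathcal T$ and $wx\ne x$ for $w\in\mathcal W\setminus\mathcal T$. Thus $x$ is good. For a computably small $\epsilon$, fewer than $\lambda N$ points are not good, which contradicts Fact~\ref{f:al}.
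\end{proof}

To treat general distributions we use the Ruzsa distance
\[
\mathrm d[\xi;\eta]=H(\tilde\xi+\tilde\eta)-\tfrac12H(\xi)-\tfrac12H(\eta),
\]
where $\tilde\xi,\tilde\eta$ are independent copies of $\xi,\eta$. Let $U_{\mathcal K}$ be uniform on a subspace $\mathcal K$.

\begin{fact}[{\cite[Theorem~1.8 and Lemma~A.2]{GGMT}}]\label{f:pfr}
Let $\xi,\eta$ be jointly distributed on a finite vector space over $\F$, and let $Y=\xi+\eta$.
\begin{enumerate}
\item[(i)] Some subspace $\mathcal K$ satisfies $\mathrm d[\xi;U_{\mathcal K}]+\mathrm d[\eta;U_{\mathcal K}]\le11\,\mathrm d[\xi;\eta]$.
\item[(ii)] $\sum_yp(y)\,\mathrm d[(\xi|Y=y);(\eta|Y=y)]\le3I(\xi;\eta)+2H(Y)-H(\xi)-H(\eta)$.
\end{enumerate}
\end{fact}

The right side of (ii) equals $I(\xi;\eta)+I(\xi;Y)+I(\eta;Y)$.

\begin{lem}\label{l:sub}
For every $X=(X',X'')$ there is a random product subspace $\mathcal H$ such that, for all linear maps $\varphi$,
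\[
|H(\varphi X)-\E\dim\varphi\mathcal H|\le23\,\Delta(X).
\]
\end{lem}

\begin{proof}
For a variable $\xi$ and a subspace $\mathcal K$, put $\alpha=H(\xi\bmod\mathcal K)$ and $\beta=\alpha+\dim\mathcal K-H(\xi)$. Both are nonnegative, and $\alpha+\beta=2\,\mathrm d[\xi;U_{\mathcal K}]$. Moreover,
\begin{equation}\label{e:ab}
\dim\varphi\mathcal K-\beta\le H(\varphi\xi)\le\dim\varphi\mathcal K+\alpha .
\end{equation}
The upper bound follows by conditioning on the coset of $\xi$. The lower bound follows from $H(\xi|\varphi\xi)\le\alpha+\dim(\mathcal K\cap\ker\varphi)$.

Let $Y=X'+X''$ and $\tau=I(X';X'')+I(X';Y)+I(X'';Y)$, so that $\tau\le\Delta(X)$. For each $y$, apply Fact~\ref{f:pfr}(i) to the laws of $X'$ and $X''$ given $Y=y$, obtaining a subspace $\mathcal K_y$. Generate $Y'$ from $X'$ and $Y''$ from $X''$ with independent randomness, so that $(X',Y')$ has the law of $(X',Y)$ and $(X'',Y'')$ has the law of $(X'',Y)$. Put $\mathcal H=\mathcal K_{Y'}\times\mathcal K_{Y''}$.

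Let $\alpha',\beta'$ be the averages of the two quantities above for $X'$ given $Y'$, relative to $\mathcal K_{Y'}$. Define $\alpha'',\beta''$ likewise. By Fact~\ref{f:pfr}, these four numbers sum to at most $22\tau$. Let $\bar\alpha,\bar\beta$ be the averages for $X$ given $(Y',Y'')$, relative to $\mathcal H$. Using
\[
I(X;Y',Y'')\le I(X';Y')+I(X'';Y'')\le\tau,
\]
we obtain
\[
\bar\alpha\le\alpha'+\alpha''\le22\tau,\qquad\bar\beta\le\beta'+\beta''+I(X';X'')\le23\tau .
\]
Now average (\ref{e:ab}) over $(Y',Y'')$, and use $0\le H(\varphi X)-H(\varphi X|Y',Y'')\le\tau$.
\end{proof}

\emph{An entropy inequality:} Suppose that $\TM$ does not halt. Take $\epsilon$ from Lemma~\ref{l:lin}, and let $K_0=1+t/\epsilon$. Since $\Delta\ge0$ and $\Theta\ge-tN$, every product subspace satisfies $\Theta+K_0\Delta\ge\epsilon N$.

Apart from constants, $\Theta(X)$ is an average of entropies of linear images of $X$, and $\Delta(X)$ is a signed sum of $21$ such entropies. Lemma~\ref{l:sub} therefore gives, for every $N$ and every distribution of $X$,
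\begin{equation}\label{e:ineq}
\Theta(X)+K_1\Delta(X)\ge\epsilon N,\qquad K_1=484K_0+23 .
\end{equation}

\emph{Application to the transcript:} Suppose that $\Pi$ satisfies (\ref{e:core}), and let $U=(\Pi,B)$. We will average (\ref{e:ineq}) over the laws of $A$ given $U=u$. First,
\[
H(A|U)\ge2dN-H(\Pi)\ge(2b-\delta)N,\qquad H(A|U,VA)\le\delta N,
\]
so $H(VA|U)\ge(2b-2\delta)N$. Next, $H(\Pi|B)\ge I(\Pi;A|O_2)\ge(c-\delta)N$. For $j\ge3$ we have
\[
(c_j-\delta)N\le I(B;\Pi|O_j)\le H(\Pi)-H(\Pi|B,\Phi_j),
\]
and hence $I(\Pi;\Phi_j|B)\ge(c_j-3\delta)N$. Since $\Phi_j$ is independent of $B$,
\begin{equation}\label{e:phi}
H(\Phi_j|U)\le H(\Phi_j)-(c_j-3\delta)N .
\end{equation}
For $3\le j\le8$ the right side is $(b+3\delta)N$. Each of the six mutual informations in $\Delta$ thus averages to at most $7\delta N$, and
\begin{equation}\label{e:avD}
\E_u\,\Delta(A|U=u)\le45\,\delta N .
\end{equation}

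For $j=9$ we have $H(\Phi_9)=3tN$ and $H(E|U)\ge(2t-\delta)N$. Then (\ref{e:phi}) gives
\[
H(A'_E|U,E)\le(t/2+\rho/4+4\delta)N .
\]
It remains to remove the dependence between $E$ and $(A,U)$. By Marton's transportation inequality \cite{Marton}, a law on $\{0,1\}^{N'}$ whose divergence from the uniform law is $D_0$ bits can be coupled with the uniform law at expected Hamming distance at most $\sqrt{N'D_0/2}$. Apply this to the law of $E$ given each value of $(A,U)$, and average. We obtain a uniform pattern $E'$, independent of $(A,U)$, whose expected distance from $E$ is at most $\sqrt{t\delta}\,N$. Consequently,
\[
H(A'_{E'}|U,E')\le H(E|E')+H(A'_E|U,E)+\sqrt{t\delta}\,N,
\]
and $H(E|E')\le2tN\,H_b\big(\tfrac12\sqrt{\delta/t}\big)$. By the independence of $E'$, this yields
\begin{equation}\label{e:avT}
\E_u\,\Theta(A|U=u)\le\Big(4\delta+\sqrt{t\delta}+2t\,H_b\big(\tfrac12\sqrt{\delta/t}\big)\Big)N .
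\end{equation}

Combining (\ref{e:ineq}), (\ref{e:avD}) and (\ref{e:avT}), we find
\[
\epsilon\le(45K_1+4)\delta+\sqrt{t\delta}+2t\,H_b\big(\tfrac12\sqrt{\delta/t}\big).
\]
The numbers $t$, $\epsilon$ and $K_1$ are computed without knowing whether $\TM$ halts, and the right side tends to zero with $\delta$. The algorithm outputs a rational $\delta\in(0,1)$ for which this last inequality fails. This proves Lemma~\ref{l:core}(b).

\end{document}
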